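\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,latexsym}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\am}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{The density of maximal 3-planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $k$-planar if it has a drawing with at most $k$ crossings on every edge. It is maximal $k$-planar if every new edge destroys this property. The sparsest maximal 1-planar and 2-planar graphs have been studied in a series of papers, and Hoffmann and Reddy proposed the 3-planar case.

We prove that a maximal 3-planar graph with $n\ge5$ vertices and no vertex of degree one has at least $\frac32n$ edges. We also construct 2-connected maximal 3-planar graphs with $\frac32n+O(\sqrt n)$ edges, so the constant is optimal. In contrast to the cases $k\le2$, vertices of degree one can occur. If they are allowed, we prove the lower bound $\frac{29}{20}n=1.45n$.
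\end{abstract}

\section{Introduction}

A {\em drawing} of a graph places the vertices at distinct points and joins adjacent vertices by curves that avoid the other vertices. There are finitely many crossings, and exactly two curves pass through each. The drawing is {\em $k$-planar} if no edge is crossed more than $k$ times, and a graph that has such a drawing is {\em $k$-planar}. A $k$-planar graph is {\em maximal} if joining any two non-adjacent vertices gives a graph with no $k$-planar drawing at all. Let $e_k(n)$ be the smallest number of edges in a maximal $k$-planar simple graph on $n$ vertices.

Euler's formula gives $e_0(n)=3n-6$. Brandenburg et al.~\cite{BEG13} constructed maximal 1-planar graphs with only $\frac{45}{17}n+O(1)$ edges, and proved a lower bound of $\frac{28}{13}n-O(1)$. Bar\'at and T\'oth \cite{BT18} raised the coefficient in the lower bound to $\frac{20}{9}$. Auer et al.~\cite{ABGH} started the study of $e_2(n)$. The best bounds in the literature are the following.

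\begin{theorem}[\cite{BEG13,HOZD,HR23}]
For $n\ge5$ we have
$$e_1(n)\ge\tfrac73n-3\qquad\mbox{and}\qquad 2n\le e_2(n)\le 2n+O(1).$$
For infinitely many $n$ we have $e_1(n)\le\frac{45}{17}n-\frac{84}{17}$.
\end{theorem}

Bar\'at and T\'oth \cite{BT21} asked about larger $k$, and Hoffmann and Reddy \cite{HR23} singled out $k=3$. Chaplick et al.~\cite{CKPRU} obtained tight results for $k\ge4$ on the different problem in which the drawing is fixed. For $e_3(n)$ we know of no earlier bounds other than $n-1$, which follows from connectivity, and $5.5(n-2)$, which bounds the size of every 3-planar graph \cite{PRTT}.

A {\em leaf} is a vertex of degree one. We prove two theorems.

\begin{theorem}\label{lower}
Let $G$ be a maximal $3$-planar graph with $n\ge5$ vertices and $m$ edges.

\noindent {\rm (i)} If $G$ has no leaves, then $m\ge\frac32n$.

\noindent {\rm (ii)} In any case, $m\ge\frac{29}{20}n$.
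\end{theorem}

\begin{theorem}\label{upper}
For every sufficiently large $n$, there is a $2$-connected maximal $3$-planar graph with $n$ vertices and at most $\frac32n+O(\sqrt n)$ edges.
\end{theorem}

For $k\le2$, every maximal $k$-planar graph on at least three vertices is 2-connected \cite{HR23}. Our theorems determine the minimum density of 2-connected maximal 3-planar graphs: it is $\frac32$. So a maximal 3-planar graph can have about half as many edges as a planar triangulation. For $k=3$ there are also maximal graphs with leaves, and for the unrestricted problem a small gap remains:
$$1.45n\le e_3(n)\le1.5n+O(\sqrt n).$$

\section{Preliminaries}

We take the notions of hermit and skeleton from \cite{BEG13,BT18}. From Hoffmann and Reddy \cite{HR23} we take the plan of choosing a crossing-minimal drawing and charging the vertices of small degree to their surroundings. The new difficulty is that a vertex may now have no uncrossed edge at all. We handle such vertices with the middle crossings of the triply crossed edges.

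Until Section~\ref{constr} we allow parallel edges, but no loops, and degrees count edges. Maximality still refers to joining non-adjacent vertices. A maximal graph is clearly connected. We draw on the sphere, and a {\em face} is a component of the complement of the drawing. If a redrawn edge crosses itself, we cut out the loop. A 3-planar drawing is {\em minimal} if it has the fewest crossings among the 3-planar drawings of the graph.

The first lemma is due to Pach et al.~\cite{PRTT}. We repeat the argument, since we need it with parallel edges.

\begin{lemma}\label{simple}
In a minimal drawing, two crossing edges have no second common point.
\end{lemma}

\pf Otherwise, edges $e$ and $f$ have common points $X$ and $Y$, consecutive along $e$, where $Y$ is a crossing. Let $i$ and $j$ be the numbers of crossings strictly between $X$ and $Y$ on $e$ and on $f$. If $|i-j|\le1$, exchange these two arcs. The crossing at $Y$ disappears, and the drawing remains 3-planar. Otherwise $\{i,j\}=\{0,2\}$ and $X$ is a vertex, and we redraw the crossed arc along the uncrossed one. In both cases we get fewer crossings. $\Box$

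\medskip

The graph in Theorem~\ref{lower} is not planar. Indeed, if it were, it would be a triangulation, and some vertex would have four consecutive neighbors $v_1,\ldots,v_4$. One of $v_1v_3$ and $v_2v_4$ would be missing, and could be added with one crossing. So it is enough to prove the two bounds for non-planar maximal 3-planar multigraphs.

A {\em hermit} of a drawing is a vertex of degree two whose edges are both uncrossed.

\begin{lemma}\label{red}
We may assume that in every minimal drawing of $G$, every hermit has two distinct neighbors, both of degree at least four.
\end{lemma}

\pf Suppose that a hermit $h$ violates this. If both its edges go to $y$, let $G'=G-h$. Otherwise it has neighbors $x\ne y$, where $x$ has degree at most three. There is an uncrossed edge $xy$, as we could otherwise add or redraw one along $xhy$. We get $G'$ by deleting $h$, contracting this edge into $y$, and deleting the loop if one arises. We lose one vertex and two edges, or two vertices and at least three edges. Hence either bound for $G'$ implies the same bound for $G$.

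The graph $G'$ is 3-planar. In any drawing that contains $G'$, we can restore the removed vertices near $y$ without new crossings. So $G'$ is maximal and non-planar. It has no new leaf: if $y$ had a single edge $yw$ in $G'$, we could draw $y$ next to $w$, restore $G$, and add $hw$. We finish by induction on $n$. $\Box$

\medskip

Fix a minimal drawing $D$ that minimizes $\sum_e\mathrm{cr}(e)^2$, where $\mathrm{cr}(e)$ is the number of crossings on $e$. The neighbor of a leaf is a {\em host}. For every hermit choose an uncrossed edge between its neighbors, and call it its {\em base}. A leaf can be drawn anywhere near its host, and a hermit on either side of its base. Therefore, no two leaves have the same host, and no two hermits have the same neighbors, or else we could join them.

The {\em skeleton} $\hat G$ is obtained by deleting the leaves and the hermits. From now on, degrees, faces and edges refer to $\hat G$, unless we say otherwise. Any 3-planar drawing of $\hat G$ with uncrossed bases extends to $G$ without new crossings, even if an extra edge avoiding the bases has been drawn. In particular, it cannot have fewer crossings than $D$. If it has equally many, we call it {\em admissible}.

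\begin{lemma}\label{face}
{\rm (i)} If two vertices lie on a common face of an admissible drawing, then they are joined by an uncrossed edge, and neither is a host.\\
{\rm (ii)} Every vertex has degree at least two. The endpoints of a base have degree at least three.
\end{lemma}

\pf (i) If there is no uncrossed edge between them, we can add or redraw one inside the face. If one is a host, we can join its leaf to the other.

(ii) A host has no uncrossed edge by (i). It cannot have degree one, since we could then shorten its edge. The only other vertices that lost edges are the endpoints of bases. Such a vertex had degree at least four in $G$, and it lost one edge for each of its bases. If its degree is at most two, then it has exactly two edges, both bases, and their hermits could be joined. $\Box$

\medskip

An edge is {\em full} if it is crossed three times, and its second crossing is its {\em center}. An {\em end} is a pair $(v,e)$, where $e$ is a crossed edge at $v$. The {\em crossing of the end} is the first crossing on $e$ from $v$, and the part of $e$ between $v$ and this crossing is an {\em end segment}.

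Let $X$ be the crossing of $(v,e)$, and let $f$ be the other edge through $X$. The end is {\em blind} if $X$ is the center of $f$. Otherwise $X$ is also the crossing of an end $(w,f)$, and we say that $(v,e)$ is {\em linked} to $(w,f)$, or to $w$. In that case $v\ne w$ by Lemma~\ref{simple}, and there is an uncrossed edge $vw$ by Lemma~\ref{face}.

A vertex of degree two has {\em type} $(i,j)$ if its edges have $i\le j$ crossings. We can slide it along the union of its edges, so the choice of $D$ gives $j\le i+1$. Type $(0,0)$ does not occur in $\hat G$. The vertex is {\em light} if $i+j\le3$. A light vertex can slide next to either neighbor, and the drawing stays admissible.

\begin{lemma}\label{two}
Let $z$ have degree two.

\noindent {\rm (i)} Every end at $z$ is blind.

\noindent {\rm (ii)} If $z$ is light and $x$ is a neighbor, then neither is a host, and the edges next to $xz$ in the cyclic order at $x$ are crossed.

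\noindent {\rm (iii)} If $z$ has type $(0,1)$, then no neighbor has degree two. If it has type $(1,1)$, then at most one of its edges leads to a vertex of degree two.
\end{lemma}

\pf (i) A linked end requires an uncrossed edge, so we may assume that $z$ has type $(0,1)$. Suppose that its end on the crossed edge $zy$ is linked to $w$. Then $w\ne y$ by Lemma~\ref{simple}. Slide $z$ over the crossing. It still shares a face with $w$, but its only uncrossed edge goes to $y$, a contradiction.

(ii) Slide $z$ next to $x$. Now $xz$ is the only uncrossed edge at $z$. Both claims follow from Lemma~\ref{face}(i).

(iii) Otherwise we find three consecutive edges with at most three crossings in total, or four with at most six, whose inner vertices have degree two. These vertices are not hosts by (ii). We slide them so that the first two edges become uncrossed. This contradicts Lemma~\ref{red}. $\Box$

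\medskip

The uncrossed edge at a vertex of type $(0,1)$ is {\em weak}. The other uncrossed edges are {\em plain}; both their endpoints have degree at least three. Let $p(v)$ be the number of plain edges at $v$. By Lemma~\ref{two}(i), vertices with linked ends are joined by a plain edge.

\subsection{Beads and ties}

A {\em bead} is a vertex of degree two that is a host or has type $(3,3)$. Its edges are crossed, so its faces contain no other vertex. Beads are the vertices that cannot be paid for by their own edges and crossings. The next lemma finds a source of payment on each of their two sides.

\begin{lemma}\label{sink}
Consider a corner of a face $C$ at a bead $z$, and follow the boundary of $C$ clockwise until it returns to $z$. This walk passes through a crossing $\sigma$ of two linked ends $(a,g)$ and $(b,h)$, where $g$ and $h$ are full. It contains the arc of $h$ between $\sigma$ and its center $X$. Moreover, the other edge $k$ through $X$ satisfies one of the following.

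\noindent {\rm (A)} $X$ is also the center of $k$.

\noindent {\rm (B)} $k$ has at least two crossings, and $X$ is the crossing of an end $(c,k)$ whose end segment leaves $h$ on the side opposite to $C$.
\end{lemma}

\pf Both ends at $z$ are blind. So after its first segment, the walk runs from the center of a full edge to a neighboring crossing on that edge.

Suppose in general that the walk runs from the center of $f$ to a crossing $Y$ of $f$ and $f'$. Let $w$ be the endpoint of $f$ just beyond $Y$. We claim that $f'$ is full. If $w=z$, this holds because $(z,f)$ is blind. If $w\ne z$, there is a curve from $z$ to $w$ that crosses only $f'$, once. If $f'$ were not full, we could use this curve to join the leaf of $z$ to $w$, to add an edge $zw$, or to redraw a full edge $zw$ with fewer crossings.

If $Y$ is the center of $f'$, the walk continues in the same manner. This cannot go on forever, so at some point $Y$ is not the center of $f'$. The walk cannot turn into an end segment of $f'$ there, since that would be a linked end at $z$. So it turns toward the center of $f'$. Put $\sigma=Y$ and $\{g,h\}=\{f,f'\}$. The walk contains the arcs from $\sigma$ to both centers.

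Suppose that at both centers, the crossing edge has an end segment on the side of $C$. Both segments lead to $z$, so the walk consists of just four arcs. Redraw the part of the path through $z$ between the two centers so that it follows $g$ and $h$ on their sides away from $C$. It now crosses $h$ and $g$ near $\sigma$, on their end segments. Put $z$ between these two crossings. Every edge keeps its number of crossings, but $z$ shares a face with $a$. This contradicts Lemma~\ref{face}(i).

Hence we can choose the names so that $k$ has no end segment at $X$ on the side of $C$. Then (A) or (B) holds. $\Box$

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\draw (0,2)--(0,-1.6) node[below]{$h$};
\draw (-1.4,1)--(3,1) node[right]{$g$};
\draw (-1.4,-0.2)--(1.4,-0.2) node[right]{$k$};
\draw (1.7,0.7)--(1.7,1.3) (2.4,0.7)--(2.4,1.3) (-0.3,-1.1)--(0.3,-1.1);
\draw[dashed] (0,2)--(-1.4,1)--(-1.4,-0.2);
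\fill (0,2) circle (2pt) node[above]{$b$};
\fill (-1.4,1) circle (2pt) node[left]{$a$};
\fill (-1.4,-0.2) circle (2pt) node[left]{$c$};
\node[above right] at (0,1){$\sigma$};
\node[below right] at (0,-0.2){$X$};
\node at (0.8,0.4){$C$};
\end{tikzpicture}
\end{center}
\caption{A tie from $(a,g)$ to $(c,k)$. The dashed edges are plain.}
\label{tiefig}
\end{figure}

Fix one such configuration for each corner at each bead. In case (B) we say that there is a {\em tie from $(a,g)$ to $(c,k)$}, or from $a$ to $c$; see Figure~\ref{tiefig}. A tie starts at a linked end and arrives at a blind end. We allow $a=c$.

At $\sigma$, only one corner lies between the arcs that lead to the two centers. So different configurations have different crossings $\sigma$. Consequently, two linked ends together start at most one tie, and at most two ties arrive at any end.

\begin{lemma}\label{ties}
{\rm (i)} A crossing is the point $X$ of at most two configurations of kind {\rm (A)}.

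\noindent {\rm (ii)} If a tie goes from $a$ to $c\ne a$, then $ab$ and $ac$ are plain edges and $b\ne c$.

\noindent {\rm (iii)} Suppose that ties from $a$ and from $a'$ arrive at the same end $(c,k)$. If $a=a'$, or $p(c)=1$, or $c$ has degree three, then $p(a),p(a')\ge3$, except possibly when $a=a'=c$, $p(c)\ge2$ and $c$ has degree at least five.
\end{lemma}

\pf (i) Different configurations use different corners at $X$, each in a face of a bead. Next to each used corner, across the arc $\sigma X$, there is a face that contains $a$. This is not a face of a bead. Among three used corners, the middle one would have no such neighbor.

(ii) The vertices $a$ and $c$ share a face, so there is an uncrossed edge $ac$. It is plain because $k$ has at least two crossings. Since $k$ crosses $h$, we have $c\ne b$.

(iii) The two ties use the same edge $h=bb'$. There are plain edges $ab$ and $a'b'$, and by Lemma~\ref{simple}, none of $a,a',c$ equals $b$ or $b'$.

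If $a=a'\ne c$, then $a$ has plain edges to $b,b'$ and $c$. If $a=a'=c$, then $c$ has two plain edges and three crossed edges, which is the exception. Now let $a\ne a'$. If $a=c$, then $c$ has two crossed edges and plain edges to $b$ and $a'$, contrary to the hypothesis. The case $a'=c$ is symmetric. Otherwise $ca$ and $ca'$ are plain, so $c$ has degree three. Then $a$ and $a'$ share a face, and $aa'$ is plain. Thus $a$ has plain edges to $b,c,a'$, and $a'$ has plain edges to $b',c,a$. $\Box$

\subsection{Forbidden configurations}

Let $u$ have degree four, with plain edges $uv$ and $ub$ and ends $(u,g)$ and $(u,g')$. We call $u$ {\em twisted} if $(u,g)$ is linked to $b$ and starts a tie to $v$, while $(u,g')$ is linked to $v$ and starts a tie to $b$.

\begin{lemma}\label{forb}
{\rm (i)} If $u$ has degree three, $p(u)=2$, and $u$ has a linked end on a full edge, then one of its plain edges is a base.

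\noindent {\rm (ii)} A vertex of degree three has no tie to itself.

\noindent {\rm (iii)} Suppose that $b$ has degree three, and that two ends at $b$ are linked to $(u,g)$ and $(u,g')$. Then $u$ has degree at least four. If its degree is four, then its edge other than $g,g',ub$ is full or a base, and $u$ has no tie to itself.

\noindent {\rm (iv)} If $u$ is twisted, then $v$ and $b$ do not both have degree three.
\end{lemma}

\pf For the first three parts we use the same move. Let $(u,g)$ and $(b,h)$ be linked at $\sigma$. Erase the end segment of $g$ at $u$, and the plain edge $ub$. Call the side of $h$ from which the rest of $g$ arrives the {\em far side}. Put $u$ on the far side, close to $b$. Lead $g$ to it along $h$, and draw $ub$ without crossings. The crossing $\sigma$ has disappeared. It remains to bring the other edges of $u$ to its new position. They will run side by side, without crossing each other.

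(i) Suppose that the second plain edge is not a base. Extend it along the erased segment of $g$, across $h$, and along $h$ to $u$. The total number of crossings is as in $D$, but $\sum_e\mathrm{cr}(e)^2$ decreases by four.

(ii) Let the tie go from $(u,g)$ to $(u,k)$. Then $k$ also arrives at $h$ from the far side. We cut it there and lead it to $u$ along $h$. Two crossings disappear.

(iii) Let $h,h'$ be the crossed edges at $b$, and extend the far side along the curve $h\cup h'$. Cut $g'$ at its crossing with $h'$, and lead it to $u$ along this curve. If $g'$ arrives from the far side, this crossing disappears as well. Otherwise we keep it. This already excludes degree three.

Let $k$ be the only further edge at $u$. Suppose that it is neither full nor a base. If $g'$ arrives from the far side, extend $k$ along the erased segment of $g$, at the cost of one crossing with $h$. If not, the erased segment of $g'$ reaches the far side, and we extend $k$ along it at no cost. In both cases we save a crossing. Finally, a tie from $u$ to itself must arrive at $(u,k)$, and by symmetry it starts at $(u,g)$. We then treat $k$ as in (ii).

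(iv) Suppose that both have degree three. The two crossed edges at $v$ form a curve, and so do those at $b$. The two curves cross at the points $X$ and $X'$ of the two ties. Between $X$ and $X'$, the first curve contains $v$ and then a crossing with $g'$. The second contains a crossing with $g$ and then $b$. Exchange these two arcs, the positions of $v$ and $b$, and the curves of $uv$ and $ub$. The crossings $X$ and $X'$ disappear, and no edge has more crossings than before. $\Box$

\medskip

A vertex $v$ is {\em needy} if it has degree three, one plain edge $vu$, and two ends, each of which is linked or receives a tie. By Lemmas~\ref{ties}(ii) and~\ref{forb}(ii), all these links and ties come from ends at $u$. The two ends at $v$ use different ends at $u$. Indeed, an end starts at most one tie, and it cannot be both linked and tied to $v$.

\section{The lower bounds -- Proof of Theorem~\ref{lower}}

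We prove the two parts together. Every amount is written as a pair $\am st$, where $s$ is used for part (i) and $t$ for part (ii). Pairs are added and compared coordinatewise.

Give each edge of $G$ the amount $\am{12}{40}$. We redistribute this so that each vertex of $G$ gets at least $\am{18}{58}$. This gives $12m\ge18n$ and $40m\ge58n$, as required. The rules are the following.

\begin{enumerate}
\item A leaf gets the 40 units of its edge and 18 from its host. (There are no leaves in part (i).) Each edge at a hermit gives $\am9{29}$ to the hermit and $\am3{11}$ to its other endpoint.

\item A full edge gives $\am4{14}$ to each endpoint and deposits $\am4{12}$ at its center. A weak edge gives $\am8{26}$ to its endpoint of degree two and $\am4{14}$ to the other. Every other edge of $\hat G$ gives $\am6{20}$ to each endpoint.

\item A blind end collects the deposit at its crossing. If its edge has only one crossing, then the two endpoints share this deposit equally, unless exactly one of them has degree two. In that case, that endpoint takes all of it.

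\item For each of its two corners, a bead takes $\am1{12}$. It takes this from the deposits at $X$ in case (A), and from $c$ in case (B).

\item For each tie from $a$ to $c$, the vertex $a$ pays $c$ the amount $\am09$ if $p(a)\ge3$, and $\am05$ otherwise.

\item For each linked end of a needy vertex that lies on a full edge, the end linked to it pays the needy vertex $\am25$.

\item If $u$ is twisted and $v$ has degree three, then the end at $b$ that is linked to $(u,g)$ pays $u$ the amount $\am05$.
\end{enumerate}

A crossing $X$ of case (A) holds two deposits, and no end collects them. By Lemma~\ref{ties}(i), they cover what Rule~4 takes there. Leaves and hermits get exactly what they need. A host has to collect 76 in part (ii), since it passes on 18.

\subsection{Vertices of degree two}

Such a vertex has only blind ends. No tie arrives at it, because it has no plain edge. We use Lemma~\ref{two}(iii) for the shares in Rule~3.

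Type $(0,1)$ gets $\am8{26}+\am6{20}+\am4{12}=\am{18}{58}$. Types $(1,1)$, $(1,2)$ and $(2,2)$ get $\am{12}{40}$ and at least one and a half deposits, so at least $\am{18}{58}$. Type $(2,3)$ gets $\am6{20}+\am4{14}+2\am4{12}=\am{18}{58}$.

This leaves the beads. A bead is not light, so it gets at least $\am8{26}$ through each edge. With Rule~4 it has at least $\am{18}{76}$, which is enough even for a host.

\subsection{Vertices of larger degree}

Let $u$ have degree at least three. Each plain edge gives it $\am6{20}$. The {\em value} of any other edge at $u$ is the net amount that $u$ gets through that edge, or through its end, by Rules 2--7. For a tie, we book Rule~4 and the receipt in Rule~5 at the end where the tie arrives. The rules give the following.

\begin{itemize}
\item A weak edge has value $\am4{14}$.
\item A blind end without a tie has value at least $\am6{20}$. The value is at least $\am8{26}$, unless the edge has one crossing and leads to a light vertex. By Lemma~\ref{two}(ii), this exception does not occur next to an uncrossed edge.
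\item A blind end with one tie has value at least $\am7{19}$. With two ties it has value at least $\am6{12}$, and at least $\am6{20}$ if both ties start at vertices with $p\ge3$.
\item A linked end gets at least $\am4{14}$. It makes at most one payment by Rule~6, and at most one by Rules 5 and~7 together. For the latter, recall that two linked ends start at most one tie.
\end{itemize}

All values are non-negative. So we are done if $p(u)\ge3$. Note also that a vertex that pays by Rule~7 receives a tie from the twisted vertex, and has degree at least four by Lemma~\ref{forb}(iv). Three cases remain, and a host can occur only in the first.

\medskip

\noindent {\bf Case 1:} $p(u)=0$. All ends at $u$ are blind and have no ties. If $u$ is a host, then it has no light neighbor, and it collects at least $3\cdot26>76$. Let $u$ be any other vertex. If it has no weak edge, it gets at least $3\am6{20}$. If it has one, then the two edges next to it are crossed, and $u$ gets at least $\am4{14}+2\am8{26}$. Both amounts suffice.

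\medskip

\noindent {\bf Case 2:} $p(u)=1$. Let $ub$ be the plain edge. We need a total value of $\am{12}{38}$.

By Lemma~\ref{ties}(ii), a tie from $u$ can only go to $u$. By Lemma~\ref{ties}(iii), every blind end at $u$ has value at least $\am6{19}$. If $u$ pays by Rule~6, then $b$ is needy and both its ends are linked to $u$, so Lemma~\ref{forb}(iii) applies.

Suppose that $u$ has degree three. Its two other edges are crossed, by Lemma~\ref{two}(ii). By Lemma~\ref{forb}, it pays nothing by Rules 5--7. If $u$ is needy, then Rule~6 brings each linked end to at least $\am6{19}$, and the total is at least $\am{12}{38}$. Otherwise one end is blind and has no tie, and the total is at least $\am8{26}+\am4{14}$.

Suppose that $u$ has degree at least four. Disregard all transfers of $\am05$ to or from $u$ by Rules 5 and~7. Their net effect is non-negative, since $u$ pays only itself by Rule~5, and a payment by Rule~7 is matched by a receipt by Rule~5. Before Rule~6, each value is still at least $\am4{14}$. So the total is at least $3\am4{14}$ if $u$ does not pay by Rule~6. It is at least $4\am4{14}-2\am25$ if $u$ has degree at least five. Both amounts suffice.

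In the remaining case $u$ has degree four, and its ends $(u,g)$ and $(u,g')$ are linked to the needy vertex $b$. By Lemma~\ref{forb}(iii), its last edge $k$ is full. The end $(u,k)$ is blind, since $b$ has no third end. No tie arrives at it from $u$, by the same lemma, or from $b$, since $p(b)=1$. The total is at least $2\am29+\am8{26}=\am{12}{44}$.

\medskip

\noindent {\bf Case 3:} $p(u)=2$. Let $uv$ and $uw$ be the plain edges, and let $q$ be the number of other edges at $u$. We need $\am6{18}$ from these $q$ edges and Rule~1. Every value is at least $\am24$. It is at least $\am49$ if the end does not pay by Rule~6.

\smallskip

Let $q=1$. The edge is crossed, by Lemma~\ref{two}(ii). If its end is blind, then its value is at least $\am6{19}$ by Lemma~\ref{ties}(iii). Suppose that it is linked. It does not pay by Rule~6, since a needy neighbor uses two ends at $u$, and it does not pay by Rule~7. If the edge is not full, then it starts no tie and has value $\am6{20}$. If it is full, then $u$ lies on a base by Lemma~\ref{forb}(i), and $u$ gets at least $\am49+\am3{11}$.

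\smallskip

Let $q=2$. If nothing is paid by Rule~6, the total is at least $2\am49$. So suppose that $(u,g')$ pays the needy vertex $v$. The other end $(u,g)$ is linked or tied to $v$.

If it is linked to $v$, then $uw$ is a base by Lemma~\ref{forb}(iii), and $u$ gets at least $2\am24+\am3{11}=\am7{19}$.

If it is tied to $v$, then it is linked to $w$. The vertex $w$ is not needy. Otherwise $(u,g')$ would be tied to $w$, contrary to Lemma~\ref{forb}(iv). As $u$ has no blind end, it does not pay by Rule~7. So, apart from its two payments to $v$, it can only pay for a tie from $(u,g')$ to $w$. If there is such a tie, then $u$ is twisted, and Rule~7 returns this payment. The total is at least $2\am4{14}-\am25-\am05=\am6{18}$.

\smallskip

Let $q\ge3$. The first coordinate is at least $3\cdot2$, so we only consider the second. If $u$ has a blind end or a weak edge, the total is at least $12+4+4$. If at most one end pays by Rule~6, it is at least $4+9+9$.

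Otherwise all $q$ edges have linked ends, and at least two of them pay by Rule~6. No tie arrives at $u$, so it pays only $v$ and $w$, and only by Rules 5 and~6. We claim that it makes at most four payments. If both $v$ and $w$ are needy, then they have four ends in total. By Lemma~\ref{ties}(iii), each of these is paid at most once. If only $v$ is needy, then both its ends are linked to ends at $u$, and these two ends make at most four payments. Any further end at $u$ is linked to $w$, so it could only start a tie to $v$. But $v$ has no blind end. This proves the claim, and the total is at least $3\cdot14-4\cdot5=22$.

\smallskip

Every vertex has now received at least $\am{18}{58}$, and Theorem~\ref{lower} follows. $\Box$

\section{The construction -- Proof of Theorem~\ref{upper}}\label{constr}

In this section all graphs are simple. We force a grid of long paths to use up all the crossings allowed on their edges, so that no other edge can cross them.

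The grid is held in a frame made of walls. A {\em wall} between $u$ and $v$ is obtained from the complete graph on $u,u',v,v',o$ as follows. Replace each of $uu'$ and $vv'$ by 6 paths of length two, and each of the other eight edges by at least 55 paths of length two. Reinforcing edges by parallel paths is a standard device in hardness proofs; see for example \cite{GB07}.

Draw $K_5$ so that only $uu'$ and $vv'$ cross, and draw the paths along its edges. On each of the twelve crossed paths, put the middle vertex after the third crossing. This is a 3-planar drawing of the wall, with $u$ and $v$ on a common face. So a wall can replace any uncrossed edge in a 3-planar drawing.

\begin{lemma}\label{wall}
In every $3$-planar drawing of a graph that contains a wall between $u$ and $v$, the wall contains a curve from $u$ to $v$ that no edge outside the wall crosses.
\end{lemma}

\pf Take a path $P$ that replaces $uu'$ and a path $Q$ that replaces $vv'$. For each of the other eight edges in turn, choose a path that crosses none of those taken so far. This is possible, since at most nine earlier paths cross at most 54 others. The ten paths form a subdivision of $K_5$, so two of them cross, and these must be $P$ and $Q$.

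Hence each of the twelve paths crosses all six paths of the other group, and it can have no further crossing. The required curve follows $P$ from $u$ to the crossing, and then $Q$ to $v$. $\Box$

\medskip

Let $N$ be a large multiple of three. In a square, draw horizontal segments $H_1,\ldots,H_N$, numbered upward, and vertical segments $V_1,\ldots,V_N$, numbered from the left. Each joins two opposite sides.

Give each segment three {\em guards}. A guard is a short edge inside the square that joins two points of the boundary, goes around an endpoint of the segment, and crosses nothing else. For $H_i$ and $V_i$ we put $r$ nested guards at the left or bottom endpoint, and $3-r$ at the other, where $r\in\{0,1,2\}$ and $r\equiv-i\pmod3$.

Each segment now has $N+3$ crossings. Subdivide it into a {\em long path} whose edges have exactly three crossings each. For $1\le j<N$ we get:
\begin{equation}\label{phase}
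\begin{array}{l}
H_i\mbox{ has a vertex between }V_j\mbox{ and }V_{j+1}\iff j\equiv i\pmod3,\\
V_i\mbox{ has a vertex between }H_j\mbox{ and }H_{j+1}\iff j\equiv i\pmod3.
\end{array}
\end{equation}
The endpoints of the long paths and the guards divide the boundary of the square into a cycle. Add a hub outside the square to get a wheel, and replace every edge of the wheel by a wall.

The resulting graph $G_0$ is 3-planar and 2-connected. With 55 paths in each large group, it has $\frac23N^2+cN+1$ vertices for a constant $c$. Given a large $n$, take the largest $N$ for which this is at most $n$. Add $O(N)$ paths to one large group so that there are exactly $n$ vertices. Let $G$ be any maximal 3-planar graph on the same vertices that contains $G_0$. It is 2-connected, and we show that it has few edges.

Consider any 3-planar drawing of $G$. The curves from Lemma~\ref{wall} form a plane wheel, and no long path or guard crosses it. The endpoints of a long path or guard are non-consecutive on the rim. So all of them lie in the face bounded by the rim, and two of them cross whenever their endpoints alternate. This forces $N+3$ crossings on every long path, which is all that it can have. Thus each forced crossing occurs once, and the long paths have no other crossings.

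In particular, the paths $V_j$ are disjoint from each other and from the guards of $H_i$. So $H_i$ meets its left guards, then $V_1,\ldots,V_N$, and then its right guards. The same holds with the roles exchanged. Therefore, the long paths form a grid, and (\ref{phase}) holds in this drawing too.

For $1\le i,j<N$, consider the cell between $H_i,H_{i+1},V_j,V_{j+1}$. It has no vertex in its interior, since every vertex outside the long paths is connected to the rim within the walls. By (\ref{phase}), its boundary has two vertices if $i\equiv j\pmod 3$, and one vertex otherwise.

Call a vertex {\em good} if it lies on two cells. Exactly one of these contains a second vertex. No edge can leave a cell across its boundary, so a good vertex has degree at most three in $G$. Only $O(N)$ vertices are not good, and they span $O(N)$ edges by the linear bound of \cite{PRTT}. A good vertex adjacent to one of them lies within a bounded number of cells from the border of the grid, so there are only $O(N)$ such edges as well. Hence $G$ has at most $\frac32n+O(N)=\frac32n+O(\sqrt n)$ edges. $\Box$

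\medskip

\noindent {\bf Remark.}
A small change gives maximal 3-planar graphs with linearly many leaves. Move all guards of the horizontal paths to their right endpoints. Then every good vertex of $V_j$ with $j\equiv2\pmod3$ is alone on both of its cells. A leaf attached to it remains a leaf in every 3-planar graph obtained by adding edges. So the hypothesis of Theorem~\ref{lower}(i) is a real restriction. We do not know whether leaves can bring the density below $\frac32$.

\begin{thebibliography}{9}

\bibitem{ABGH} C. Auer, F. J. Brandenburg, A. Glei{\ss}ner, K. Hanauer, On sparse maximal 2-planar graphs, {\em Graph Drawing 2012}, LNCS 7704 (2013), 555--556.

\bibitem{BT18} J. Bar\'at, G. T\'oth, Improvements on the density of maximal 1-planar graphs, {\em J. Graph Theory} 88 (2018), 101--109.

\bibitem{BT21} J. Bar\'at, G. T\'oth, Saturated 2-planar drawings with few edges, arXiv:2110.12781.

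\bibitem{BEG13} F. J. Brandenburg, D. Eppstein, A. Glei{\ss}ner, M. T. Goodrich, K. Hanauer, J. Reislhuber, On the density of maximal 1-planar graphs, {\em Graph Drawing 2012}, LNCS 7704 (2013), 327--338.

\bibitem{CKPRU} S. Chaplick, F. Klute, I. Parada, J. Rollin, T. Ueckerdt, Edge-minimum saturated $k$-planar drawings, arXiv:2012.08631.

\bibitem{GB07} A. Grigoriev, H. L. Bodlaender, Algorithms for graphs embeddable with few crossings per edge, {\em Algorithmica} 49 (2007), 1--11.

\bibitem{HR23} M. Hoffmann, M. M. Reddy, The number of edges in maximal 2-planar graphs, {\em Proc. 39th Symposium on Computational Geometry} (2023), arXiv:2303.08726.

\bibitem{HOZD} Y. Huang, Z. Ouyang, L. Zhang, F. Dong, Determining the minimum size of maximal 1-plane graphs, arXiv:2502.11696.

\bibitem{PRTT} J. Pach, R. Radoi\v{c}i\'c, G. Tardos, G. T\'oth, Improving the crossing lemma by finding more crossings in sparse graphs, {\em Discrete Comput. Geom.} 36 (2006), 527--552.

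\end{thebibliography}

\end{document}
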